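\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\lh}{\rightharpoonup}
\newcommand{\rh}{\leftharpoonup}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\oml}[1]{{}_{#1}\omega}

\title[Quantum Double of Arbitrary Multiplier Hopf Algebras]
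{Skew Pairing and Quantum Double of Arbitrary Multiplier Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every non-zero skew pairing of multiplier Hopf algebras $A$ and $B$ has a
quantum double, which is a multiplier Hopf algebra. The algebras need not be
regular, the pairing may be degenerate, and no surjectivity is required of the
actions. The double is regular, has an integral, or (in the $*$-case) has a
positive integral if and only if the same holds for both $A$ and $B$. For the
statement on integrals we prove that every multiplier Hopf algebra with a
non-zero integral is regular.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Multiplier Hopf algebras \cite{VD1} extend Hopf algebras to algebras without a
unit, such as the finitely supported functions on an infinite group. The
antipode of a multiplier Hopf algebra $A$ is at first only a map from $A$ into
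the multiplier algebra $\M(A)$. It is a bijection of $A$ exactly when $A$ is
regular. Integrals, duality and pairings have been developed under the
assumption of regularity \cite{VD2,DrVD}, and little is known without it
\cite{VD4}.

The quantum double of Hopf algebras \cite{Dri,Ma} was carried over to this
setting by Drabant and Van Daele \cite[Theorem 3.16]{DrVD}. They take two
regular multiplier Hopf ($*$-)algebras and a non-degenerate pre-pairing whose
induced actions are surjective. They obtain a regular multiplier Hopf
($*$-)algebra, which has an integral if both factors have one. Delvaux
\cite{De} derived this double from general conditions on a twist map. Delvaux
and Van Daele \cite{DeVD} showed that positive integrals on the factors give a
positive integral on the double. Voigt and Yuncken \cite[Chapter 1]{VY} work
over any field with skew pairings that may be degenerate. Their algebras are
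regular, and their pairings are required to be convolution invertible and to
induce unital actions. An analogue for locally compact quantum groups is found
in \cite{BV}. For ordinary Hopf algebras, on the other hand, the double of a
skew pairing needs no bijectivity of the antipodes \cite{DT}.

We show that the double exists for any two multiplier Hopf algebras and any
non-zero skew pairing. We assume the two identities which relate products to
coproducts, and that the two slices occurring in these identities lie in the
algebras. Unitality of the actions and bijectivity of the twist map are then
consequences. We also turn the implications of \cite{DrVD,DeVD} into
equivalences: regularity, existence of an integral and existence of a positive
integral each hold for the double precisely when they hold for both factors.
These results are collected in Theorem \ref{main}.

The equivalence for integrals rests on a result about a single algebra: a
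non-zero integral forces a multiplier Hopf algebra to be regular (Theorem
\ref{reg}). For Hopf algebras this is Radford's theorem \cite{Ra}. Without a
unit there is the further problem of showing that the antipode maps $A$ into
$A$ at all. The Larson--Sweedler theorems of \cite{VDW} and
\cite[Theorem 2.9]{VD3} do not meet this problem, because they assume that
$(1\ot a)\Delta(b)$ and $\Delta(a)(b\ot1)$ lie in $A\ot A$. They also start
from both a left and a right integral with faithfulness properties.

Chapter 1 lists the results which we quote and proves that an integral implies
regularity. In Chapter 2 we derive from a skew pairing four unital actions and
two commuting bijections of $A\ot B$. In Chapter 3 these are used to construct
the double and to determine its properties. The twist map and the form of the
comultiplication are those of \cite{DrVD}; the proofs have to be different
because the inverse of the antipode is not available. The Appendix justifies
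the part of the Sweedler notation which remains valid without regularity.

\section{Preliminaries on Multiplier Hopf Algebras and Integrals}

We work over a field $k$, and $k=\mathbb C$ whenever an involution occurs.
Algebras are non-zero and associative, and have a non-degenerate product,
denoted by $\m$. The flip is denoted by $\tau$. A left $A$-module $X$ is
\emph{unital} if $AX=X$, where products of subspaces mean linear spans. A
homomorphism or antihomomorphism $\pi:A\to\M(B)$ is \emph{non-degenerate} if
$\pi(A)B=B=B\pi(A)$. It then has a unique unital extension to $\M(A)$, which
we denote by the same symbol.

\begin{definition}
A \emph{multiplier Hopf algebra} (MHA) is an algebra $A$ with a homomorphism
$\Delta:A\to\M(A\ot A)$ for which
\[
T_1(a\ot c)=\Delta(a)(1\ot c),\qquad T_2(c\ot a)=(c\ot1)\Delta(a)
\]
define bijections of $A\ot A$ satisfying
\begin{equation}\label{coass}
(T_2\ot\id)(\id\ot T_1)=(\id\ot T_1)(T_2\ot\id).
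\end{equation}
It is \emph{regular} if $A^{\rm cop}=(A,\tau\Delta)$ is an MHA as well. It is a
\emph{multiplier Hopf $*$-algebra} if $A$ is a $*$-algebra and $\Delta$ a
$*$-homomorphism. A functional $\varphi$ is \emph{left invariant} if
$(\id\ot\varphi)T_2=\id\ot\varphi$, and \emph{right invariant} if
$(\varphi\ot\id)T_1=\varphi\ot\id$. A left or right \emph{integral} is a
non-zero functional with the corresponding invariance. It is \emph{positive}
if $\varphi(aa^*)\ge0$ for all $a$.
\end{definition}

The map $\Delta$ is non-degenerate, and \eqref{coass} says that
$(\Delta\ot\id)\Delta=(\id\ot\Delta)\Delta=:\Delta^{(2)}$. Reversing both the
product and the coproduct of an MHA gives an MHA $A^{\rm op,cop}$. We quote
the following facts. Items (1)--(4) hold over any field, see also
\cite[Chapter 1]{VY}.

\begin{proposition}\label{known}
Let $A$ be an MHA.
\begin{enumerate}
\item \cite{VDV} For finitely many $a_i\in A$ there is $e\in A$ with
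$ea_i=a_ie=a_i$.
\item \cite{VD1} There are a non-zero homomorphism $\eps:A\to k$ and an
antihomomorphism $S:A\to\M(A)$ with
\begin{equation}\label{antipode}
\begin{gathered}
(\eps\ot\id)T_1=\m=(\id\ot\eps)T_2,\\
\m(S\ot\id)T_1=\eps\ot\id,\qquad \m(\id\ot S)T_2=\id\ot\eps .
\end{gathered}
\end{equation}
\item \cite{VD1} If $A$ is regular, $S$ is a bijection of $A$. A multiplier
Hopf $*$-algebra is regular and satisfies $S(S(a)^*)^*=a$.
\item \cite[Section 3]{VD2} Let $A$ be regular with left integral $\varphi$.
Every left invariant functional is a multiple of $\varphi$. If
$\varphi(aA)=0$ or $\varphi(Aa)=0$, then $a=0$. There is an invertible
$\delta\in\M(A)$ with $(\varphi\ot\id)T_1(a\ot c)=\varphi(a)\delta c$.
\item \cite[Section 3]{DCVD} If $A$ is a multiplier Hopf $*$-algebra with a
positive left integral, then $A$ is spanned by eigenvectors of left
multiplication by $\delta$, and the eigenvalues are strictly positive.
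\end{enumerate}
\end{proposition}

By (4) and the Cauchy--Schwarz inequality, a positive left integral satisfies
$\varphi(aa^*)>0$ for $a\ne0$. By \eqref{antipode} we have $S(A)A=A=AS(A)$.
Thus $S$ extends to $\M(A)$, and $S^2:A\to\M(A)$ is a non-degenerate
homomorphism. Together with (1) this gives, for each $a\in A$, elements
$e,f\in A$ with $aS(e)=a=aS^2(f)$. Next, $T_2^{-1}\ot\id$ commutes with
$\id\ot T_1$. Applying $\eps$ to the middle factor of this identity yields
\begin{equation}\label{T2inv}
T_2^{-1}(a\ot y)(1\ot c)=(a\ot1)\,(S\ot\id)T_1(y\ot c).
\end{equation}

The next lemma is standard. We include the proof to show that it does not use
$S(A)\subseteq A$.

\begin{lemma}\label{T34}
Let $A$ be an MHA. The following identities hold in $\M(A\ot A)$:
\begin{align}
(1\ot p)\Delta(y)&=\sum_i(S(p_i)\ot1)\Delta(z_i)
&&\text{if }\ T_1(p\ot y)=\sum_ip_i\ot z_i,\label{T3}\\
\Delta(a)(y\ot1)&=\sum_j\Delta(a_j)(1\ot S(y_j))
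&&\text{if }\ T_2(a\ot y)=\sum_ja_j\ot y_j.\label{T4}
\end{align}
In particular $A$ is regular if and only if $S$ is a bijection of $A$.
\end{lemma}

\begin{proof}
For $s,t\in A$ we have
$\Delta^{(2)}(p)(1\ot s\ot t)=(T_1)_{12}(T_1)_{13}(p\ot s\ot t)$. By
\eqref{antipode}, the map $\m(S\ot\id)\ot\id$ sends this element to $s\ot pt$.
Now multiply $\sum p_i\ot\Delta(z_i)=\Delta^{(2)}(p)(1\ot\Delta(y))$ on the
right by $1\ot c\ot c'$ and apply the same map. Since
$\Delta(y)(c\ot c')\in A\ot A$, we obtain \eqref{T3} multiplied by $c\ot c'$,
and this factor can be cancelled. Identity \eqref{T4} is \eqref{T3} for
$A^{\rm op,cop}$.

If $S$ is a bijection of $A$, the left sides of \eqref{T3} and \eqref{T4} are
given by the bijections $T_2(S\ot\id)T_1$ and $T_1(\id\ot S)T_2$ of $A\ot A$.
So $A$ is regular. The converse is Proposition \ref{known}(3).
\end{proof}

Let $\varphi$ be a left integral on an arbitrary MHA $A$. For $p,y\in A$ put
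\[
w(p,y)=(\id\ot\varphi)T_1(p\ot y)\in A .
\]
These elements span $A$, because $T_1$ is surjective.

\begin{lemma}\label{three}
For all $a,p,y\in A$,
\begin{align}
(\id\ot\varphi)\big((1\ot p)T_2(a\ot y)\big)&=a\,S(w(p,y)),\label{I1}\\
(\id\ot\varphi)\big((1\ot p)T_2^{-1}(a\ot y)\big)&=a\,S^2(w(p,y)),\label{I2}\\
p\,(\varphi\ot\id)T_2^{-1}(a\ot y)
&=(\id\ot\varphi)\big(T_2(p\ot a)(1\ot S(y))\big).\label{I3}
\end{align}
\end{lemma}

\begin{proof}
Write $T_1(p\ot y)=\sum p_i\ot z_i$. By \eqref{T3},
$(1\ot p)T_2(a\ot y)=\sum T_2(aS(p_i)\ot z_i)$, and invariance gives
\eqref{I1}.

Again by \eqref{T3},
$(1\ot p)T_1(y\ot c)=\sum(S(p_i)\ot1)T_1(z_i\ot c)$ in $A\ot A$. Apply
$x\mapsto aS(x)$ to the first factor, use \eqref{T2inv} and cancel $c$. The
result is
\[
(1\ot p)T_2^{-1}(a\ot y)=\sum_iT_2^{-1}(a\ot z_i)\,(S^2(p_i)\ot1).
\]
Since $(\id\ot\varphi)T_2^{-1}=\id\ot\varphi$, this gives \eqref{I2}.

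Finally write $T_2^{-1}(a\ot y)=\sum a_j\ot y_j$. By \eqref{T4} and linearity,
$\sum\Delta(a_j)(y_j\ot1)=\Delta(a)(1\ot S(y))$. Multiply on the left by
$p\ot1$ and apply $\id\ot\varphi$. The left side becomes
$\sum\varphi(a_j)py_j$, which proves \eqref{I3}.
\end{proof}

The main step is to show that the functional $\varphi(q\,\cdot\,)$, which
visibly absorbs a local unit on the left, also absorbs one on the right.

\begin{proposition}\label{key}
For every $q\in A$ there are $d,e\in A$ such that
\[
\varphi(qy)=\varphi(dS(y))=\varphi(qye)\qquad\text{for all }y\in A .
\]
\end{proposition}

\begin{proof}
Applying $\varphi$ to the left sides of \eqref{I2} and \eqref{I3} gives the
same scalar. Therefore
\begin{equation}\label{I4}
\varphi\big(aS^2(w(p,y))\big)=\varphi\big(d(a,p)\,S(y)\big),\qquad
d(a,p):=(\varphi\ot\id)T_2(p\ot a)\in A .
\end{equation}
Fix $a_0$ with $\varphi(a_0)=1$ and $f$ with $a_0S^2(f)=a_0$. Put
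$\eta(x)=\varphi(a_0S^2(x))$, so that $\eta(f)=1$. For $a=a_0S^2(c)$ the left
side of \eqref{I4} equals
\[
\eta\big(c\,w(p,y)\big)=(\eta\ot\varphi)\big(T_2(c\ot p)(1\ot y)\big).
\]
Write $f\ot q=\sum_lT_2(c_l\ot p_l)$ and sum \eqref{I4} over the pairs
$(a_0S^2(c_l),p_l)$. We get $\varphi(qy)=\varphi(dS(y))$ with
$d=\sum_ld(a_0S^2(c_l),p_l)$, which does not depend on $y$. Choose $e$ with
$dS(e)=d$. Then $\varphi(qye)=\varphi(dS(e)S(y))=\varphi(qy)$.
\end{proof}

\begin{theorem}\label{reg}
A multiplier Hopf algebra with a left or a right integral is regular.
\end{theorem}

\begin{proof}
Passing to $A^{\rm op,cop}$ if necessary, we may assume that there is a left
integral $\varphi$. By Lemma \ref{T34} it suffices to show that $S$ is a
bijection of $A$.

\emph{$S$ maps $A$ into $A$.} Let $q,y\in A$ and take $e$ from Proposition
\ref{key}. By \eqref{I1}, for all $a$,
\[
aS(w(q,y))=(\id\ot\varphi)\big((1\ot q)T_2(a\ot y)(1\ot e)\big)
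=a\,(\id\ot\varphi)\big((1\ot q)T_1(y\ot e)\big).
\]
Hence $S(w(q,y))\in A$, and the elements $w(q,y)$ span $A$.

\emph{The space $I=\{y\in A\mid\varphi(Ay)=0\}$ is zero.} Here we adapt the
faithfulness argument of \cite{VD2}. Let $y\in I$. Then
$c\,w(p,y)=(\id\ot\varphi)(T_2(c\ot p)(1\ot y))=0$, so $w(p,y)=0$ for all $p$.
By \eqref{I1} and \eqref{I2}, both $T_2(a\ot y)$ and $T_2^{-1}(a\ot y)$ lie in
$A\ot I$ for all $a$. The second inclusion gives
$\eps(y)\varphi(a)=\varphi(\m T_2^{-1}(a\ot y))=0$. Thus $\eps$ vanishes on
$I$. The first inclusion now gives $ay=(\id\ot\eps)T_2(a\ot y)=0$, so $y=0$.

\emph{$S$ is injective.} If $S(y)=0$, then \eqref{I3} shows that
$(\varphi\ot\id)T_2^{-1}(a\ot y)=0$ for all $a$. Since
$T_2^{-1}(ca\ot y)=(c\ot1)T_2^{-1}(a\ot y)$, it follows that
$T_2^{-1}(a\ot y)\in I\ot A=0$. Hence $y=0$.

\emph{$S$ is surjective.} As $S(A)\subseteq A$, identity \eqref{T3} shows that
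$(1\ot p)\Delta(y)\in A\ot A$. By \eqref{I1} its image under $\id\ot\varphi$
lies in $S(A)$. Let $\omega$ be a functional on $A$ which vanishes on $S(A)$.
Then $(\omega\ot\varphi)((1\ot cp)\Delta(y))=0$ for all $c$, so
$(\omega\ot\id)((1\ot p)\Delta(y))\in I=0$. Multiplying on the right by $c$
and cancelling $p$, we find $(\omega\ot\id)T_1(y\ot c)=0$ for all $y,c$. Hence
$\omega=0$.
\end{proof}

\section{Skew Pairing of Multiplier Hopf Algebras}

The double in \cite{DrVD} contains one of the two paired algebras with its
opposite comultiplication. Without regularity this need not be an MHA, so we
place the flip in the axioms of the pairing, as in \cite{DT,VY}. From now on
$A$ and $B$ are arbitrary MHAs. For a bilinear form on $A\times B$ we write
$\omega_b=\pr{\cdot}{b}$ and $\oml a=\pr{a}{\cdot}$.

\begin{definition}\label{skew}
A \emph{skew pairing} of $A$ and $B$ is a non-zero bilinear form
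$\pr\cdot\cdot:A\times B\to k$ with the following properties.
\begin{enumerate}
\item For $a\in A$ and $b\in B$ there are elements $b\la a\in A$ and
$a\lh b\in B$ such that, for all $c\in A$ and $h\in B$,
\[
c\,(b\la a)=(\id\ot\omega_b)T_2(c\ot a),\qquad
(a\lh b)\,h=(\oml a\ot\id)T_1(b\ot h).
\]
\item $\pr{a}{bb'}=\pr{b'\la a}{b}$ and $\pr{aa'}{b}=\pr{a}{a'\lh b}$.
\end{enumerate}
For multiplier Hopf $*$-algebras we speak of a \emph{skew $*$-pairing} if
moreover $\overline{\pr ab}=\pr{a^*}{S(b^*)}$.
\end{definition}

For Hopf algebras, (2) reads $\pr a{bb'}=\pr{a_{(1)}}b\pr{a_{(2)}}{b'}$ and
$\pr{aa'}b=\pr a{b_{(2)}}\pr{a'}{b_{(1)}}$. Condition (1) gives these formulas
a meaning in general. The elements in (1) are unique, hence bilinear in $a$
and $b$.

\begin{proposition}\label{actions}
For a skew pairing there are unique elements $a\ra b\in A$ and $b\rh a\in B$
with
\begin{equation}\label{other}
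(a\ra b)\,c=(\omega_b\ot\id)T_1(a\ot c),\qquad
h\,(b\rh a)=(\id\ot\oml a)T_2(h\ot b)
\end{equation}
for all $c\in A$, $h\in B$. They satisfy $\pr{a\ra b}{b'}=\pr a{bb'}$ and
$\pr{a'}{b\rh a}=\pr{aa'}b$. Moreover $(A,\la,\ra)$ is a $B$-bimodule,
$(B,\lh,\rh)$ is an $A$-bimodule, and all four actions are unital.
\end{proposition}

\begin{proof}
Multiplying on the left by $c$ and using Definition \ref{skew}, one sees that
\[
(\id\ot\omega_b)T_1(a\ot a')=(a'\lh b)\la a .
\]
Since $T_1$ is surjective and some $\omega_b$ is non-zero, $A=B\la A$. If
$a=\sum b_i\la a_i$, then $\pr ab=\sum\pr{a_i}{bb_i}$. So there is $e\in B$,
depending only on $a$, with $\oml a=\oml a(\,\cdot\,e)$.

Consequently $b\rh a:=(\id\ot\oml a)T_1(b\ot e)$ satisfies \eqref{other}, and
\[
\pr{a'}{b\rh a}=\pr a{(a'\lh b)e}=\pr a{a'\lh b}=\pr{aa'}b .
\]
As before, $(\id\ot\oml a)T_1(b\ot b')=b\rh(b'\la a)$, so $B=B\rh A$. If
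$b=\sum b_i\rh a_i$, then $\pr ab=\sum\pr{a_ia}{b_i}$. So there is $f\in A$,
depending only on $b$, with $\omega_b=\omega_b(f\,\cdot\,)$.

Consequently $a\ra b:=(\omega_b\ot\id)T_2(f\ot a)$ satisfies \eqref{other},
and $\pr{a\ra b}{b'}=\pr{f(b'\la a)}b=\pr a{bb'}$. The identities
\[
(\omega_b\ot\id)T_2(a\ot a')=a'\ra(b\rh a),\qquad
(\oml a\ot\id)T_2(b\ot b')=(a\ra b)\lh b'
\]
are checked by multiplying on the right. They give $A=A\ra B$ and $B=A\lh B$.
In the same way as above we obtain $e'\in B$ and $f'\in A$ with
$\oml a=\oml a(e'\,\cdot\,)$ and $\omega_b=\omega_b(\,\cdot\,f')$. Hence
\[
b\la a=(\id\ot\omega_b)T_1(a\ot f'),\qquad
a\lh b=(\oml a\ot\id)T_2(e'\ot b).
\]

All four operations are now slices of $T_1$ or $T_2$, and \eqref{coass} gives
\begin{equation}\label{colinear}
\begin{aligned}
T_2(c\ot(b\la a))&=(\id\ot(b\la\cdot\,))\,T_2(c\ot a),\\
T_1((a\ra b)\ot c)&=((\,\cdot\ra b)\ot\id)\,T_1(a\ot c),
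\end{aligned}
\end{equation}
as well as $(b\la a)\ra b'=b\la(a\ra b')$. Apply $\id\ot\omega_{b'}$ to the
first line of \eqref{colinear} and $\omega_{b'}\ot\id$ to the second. This
gives $b'\la(b\la a)=(b'b)\la a$ and $(a\ra b)\ra b'=a\ra(bb')$. The same
argument in $B$ shows that $\lh$ and $\rh$ are commuting left and right
actions.
\end{proof}

\begin{remark}\label{compare}
A non-zero pre-pairing of regular MHAs $A$ and $B_0$ in the sense of
\cite[Definition 2.1]{DrVD} is a skew pairing of $A$ and $B=B_0^{\rm cop}$.
The antipode of $B$ is the inverse of that of $B_0$, so the two
$*$-conditions agree. Proposition \ref{actions} shows that the equivalent
conditions of \cite[Proposition 2.8]{DrVD}, which are taken there as an
additional axiom, hold for every non-zero pre-pairing.
\end{remark}

Since $A$ is a unital $B$-bimodule, Lemma A.1 of the Appendix provides two
commuting bijections of $A\ot B$,
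\begin{equation}\label{RL}
R(a\ot b)=(b_{(2)}\la a)\ot b_{(1)},\qquad
L(a\ot b)=(a\ra b_{(1)})\ot b_{(2)} .
\end{equation}
In the situation of Remark \ref{compare} they are the maps $R$ and
$R^{\rm op}_{\rm op}$ of \cite{DrVD}. By (A.1) and the definition of the
actions, for $c\in A$ and $h\in B$,
\begin{equation}\label{RLsym}
\begin{aligned}
(c\ot h)R(a\ot b)&=ca_{(1)}\ot hb_{(1)}\,\pr{a_{(2)}}{b_{(2)}},\\
L(a\ot b)(c\ot h)&=\pr{a_{(1)}}{b_{(1)}}\,a_{(2)}c\ot b_{(2)}h .
\end{aligned}
\end{equation}
Only $T_2$ occurs on the right side of the first line, and only $T_1$ in the
second. Cancelling $h$ gives
\begin{equation}\label{RLA}
(c\ot1)R(a\ot b)=ca_{(1)}\ot(b\rh a_{(2)}),\qquad
L(a\ot b)(c\ot1)=a_{(2)}c\ot(a_{(1)}\lh b).
\end{equation}

\begin{proposition}\label{theta}
The bijection $\Theta=L^{-1}R=RL^{-1}$ satisfies
\begin{equation}\label{thetam}
\Theta(\id\ot\m)=(\id\ot\m)\Theta_{12}\Theta_{13},\qquad
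\Theta(\m\ot\id)=(\m\ot\id)\Theta_{23}\Theta_{13}
\end{equation}
on $A\ot B\ot B$ and on $A\ot A\ot B$ respectively.
\end{proposition}

\begin{proof}
On $A\ot B\ot B$, Lemma A.1(3) gives
\[
R(\id\ot\m)=(\id\ot\m)R_{12}R_{13},\qquad
L(\id\ot\m)=(\id\ot\m)L_{13}L_{12}.
\]
The maps $L_{13}$ and $R_{12}$ commute, because they involve different copies
of $B$ and the two actions on $A$ commute. Hence
\[
\Theta(\id\ot\m)=(\id\ot\m)L_{12}^{-1}L_{13}^{-1}R_{12}R_{13}
=(\id\ot\m)\Theta_{12}\Theta_{13}.
\]

For the second identity write $T_2(c\ot a)=\sum c_i\ot a_i$. Then
$T_2(c\ot aa')=\sum(1\ot a_i)T_2(c_i\ot a')$. By \eqref{RLA}, and because
$\rh$ is a right action,
\begin{align*}
(c\ot1)R(aa'\ot b)&=\sum_i(c_i\ot1)R\big(a'\ot(b\rh a_i)\big)\\
&=(c\ot1)(\m\ot\id)R_{23}R_{13}(a\ot a'\ot b).
\end{align*}
So $R(\m\ot\id)=(\m\ot\id)R_{23}R_{13}$. Likewise, with
$T_1(a'\ot c)=\sum a_i'\ot c_i'$,
\[
L(aa'\ot b)(c\ot1)=\sum_iL\big(a\ot(a_i'\lh b)\big)(c_i'\ot1),
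\]
so $L(\m\ot\id)=(\m\ot\id)L_{13}L_{23}$. Regard $A\ot A$ as a $B$-bimodule
with $\ra$ on the first factor and $\la$ on the second. Lemma A.1(2) shows
that $L_{13}$ and $R_{23}$ commute. Hence
\[
\Theta(\m\ot\id)=(\m\ot\id)L_{23}^{-1}L_{13}^{-1}R_{23}R_{13}
=(\m\ot\id)\Theta_{23}\Theta_{13}.\qedhere
\]
\end{proof}

\begin{lemma}\label{star}
For a skew $*$-pairing, the map $J(a\ot b)=a^*\ot b^*$ satisfies
$J\Theta=\Theta^{-1}J$.
\end{lemma}

\begin{proof}
The algebras are regular, and the $*$-condition gives
$(b\la a)^*=S(b^*)\la a^*$ and $(a\ra b)^*=a^*\ra S(b^*)$. Write
$\Delta(b)(h\ot1)=\sum h_j\ot b_j$. Then
$R(a\ot b)(1\ot h)=\sum(b_j\la a)\ot h_j$ and
$T_2(h^*\ot b^*)=\sum h_j^*\ot b_j^*$. By (A.2),
\[
(1\ot h^*)JR(a\ot b)=\sum_j(S(b_j^*)\la a^*)\ot h_j^*
=(1\ot h^*)R^{-1}(a^*\ot b^*).
\]
Thus $JR=R^{-1}J$. Starting from $(1\ot h)\Delta(b)$ one obtains $JL=L^{-1}J$
in the same way.
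\end{proof}

\section{The Quantum Double}

Throughout this chapter $\pr\cdot\cdot$ is a skew pairing of arbitrary MHAs
$A$ and $B$.

\begin{definition}
The \emph{twist map} is the bijection $T=\Theta\tau:B\ot A\to A\ot B$. The
\emph{quantum double} $\D$ is the space $A\ot B$ with the product
$(\m\ot\m)(\id\ot T\ot\id)$.
\end{definition}

\begin{proposition}\label{algebra}
The product of $\D$ is associative and non-degenerate. There are
non-degenerate embeddings of $A$ and $B$ into $\M(\D)$ under which
\begin{equation}\label{rel}
ab=a\ot b,\qquad ba=T(b\ot a).
\end{equation}
\end{proposition}

\begin{proof}
Adjoin units to get $\tilde A=k\oplus A$ and $\tilde B=k\oplus B$, and extend
$T$ by $T(1\ot a)=a\ot1$ and $T(b\ot1)=1\ot b$. By \eqref{thetam},
\[
T(\m\ot\id)=(\id\ot\m)(T\ot\id)(\id\ot T),\qquad
T(\id\ot\m)=(\m\ot\id)(\id\ot T)(T\ot\id),
\]
and these identities are trivial when an argument is $1$. They reduce both
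bracketings of $(a\ot b)(a'\ot b')(a''\ot b'')$ to one expression: apply $T$
to $b\ot a'$ and to $b'\ot a''$, apply it once more to the two middle factors,
and multiply. So $\tilde\D=\tilde A\ot\tilde B$ is an associative algebra. It
contains $A$ and $B$ as subalgebras satisfying \eqref{rel}, and it contains
$\D$ as an ideal. As $T$ is bijective, $\D=AB=BA$.

Local units of $A$ and $B$ therefore show that $\D$ is a unital left and right
module over each of them. Given $x\in\D$, choose $e\in A$ and $f\in B$ with
$ex=x=fx$. Then $ef\in\D$ and $(ef)x=x$. The same can be done on the right, so
the product is non-degenerate. The maps of $A$ and $B$ into $\M(\D)$ are
injective by \eqref{rel}.
\end{proof}

Let $\E$ be an algebra with non-degenerate homomorphisms of $A$ and $B$ into
$\M(\E)$, which we suppress from the notation. The maps $\rho$ and $\lambda$
of the Appendix, taken for $A$ and for $B$, give linear maps
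$U=\rho^B\rho^A$ and $V=\lambda^B\lambda^A$:
\begin{align*}
U(a\ot b\ot x)&=a_{(1)}\ot b_{(1)}\ot b_{(2)}a_{(2)}x\in A\ot B\ot\E,\\
V(y\ot a\ot b)&=ya_{(1)}b_{(1)}\ot a_{(2)}\ot b_{(2)}\in\E\ot A\ot B .
\end{align*}
Define $\sigma:A\ot B\to k$ and $\mu,\mu':A\ot B\to\M(\E)$ by
\[
\sigma(a\ot b)=\pr ab,\qquad \mu(a\ot b)=ab,\qquad \mu'(a\ot b)=ba .
\]
The next lemma expresses the commutation relation of $\D$ without an antipode.

\begin{lemma}\label{cov}
One has $\mu\Theta=\mu'$ if and only if
\begin{equation}\label{covariance}
y\cdot(\sigma\ot\id)U(\xi\ot x)=(\id\ot\sigma)V(y\ot\xi)\cdot x
\qquad\text{for all }\xi\in A\ot B,\ x,y\in\E .
\end{equation}
In that case $\mu:\D\to\M(\E)$ is a homomorphism.
\end{lemma}

\begin{proof}
Let $\xi=a\ot b$ and $L\xi=\sum a_l'\ot b_l'$. Choose $c\in A$ with $cx=x$ and
write $T_1(a\ot c)=\sum a_i\ot c_i$. Choose $h\in B$ whose left action fixes
all $c_ix$ and all $a_l'x$, and write $T_1(b\ot h)=\sum b_j\ot h_j$. By
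\eqref{RLsym},
\[
(\sigma\ot\id)U(\xi\ot x)=\sum_{i,j}\pr{a_i}{b_j}\,h_jc_ix
=\sum_lb_l'h\,a_l'c\,x=\mu'(L\xi)\,x .
\]
Using local units on the right of $y$ and the first line of \eqref{RLsym}, we
get in the same way $(\id\ot\sigma)V(y\ot\xi)=y\,\mu(R\xi)$. So
\eqref{covariance} means $\mu'L=\mu R$, that is, $\mu'=\mu\Theta$. The last
assertion follows from the definition of the product of $\D$.
\end{proof}

By Proposition \ref{algebra} we may regard $\Delta_A$ and $\Delta_B$ as
non-degenerate homomorphisms into $\M(\D\ot\D)$. We define
\[
\Delta_\D:\D\to\M(\D\ot\D),\qquad \Delta_\D(ab)=\Delta_A(a)\Delta_B(b).
\]

\begin{proposition}\label{hom}
The map $\Delta_\D$ is a homomorphism, and
$\Delta_\D(ba)=\Delta_B(b)\Delta_A(a)$.
\end{proposition}

\begin{proof}
We verify \eqref{covariance} for $\E=\D\ot\D$ with the homomorphisms
$\Delta_A$ and $\Delta_B$. Consider the space spanned by the tensors
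$y_1\ot y_2\ot\xi\ot x_1\ot x_2$, where $x_i,y_i\in\D$ and $\xi\in A\ot B$.
Let $U^i$ be the map $U$ for the algebra $\D$, acting on $\xi$ and $x_i$. Let
$V^i$ be the map $V$ acting on $y_i$ and $\xi$. Put
\[
\Sigma(y_1\ot y_2\ot\xi\ot x_1\ot x_2)=\sigma(\xi)\,y_1x_1\ot y_2x_2 .
\]
By Lemma A.1(4), the maps $U$ and $V$ for $\D\ot\D$ are $U^1U^2$ and $V^2V^1$.
By \eqref{rel} and Lemma \ref{cov} for $\E=\D$, we have
$\Sigma U^i=\Sigma V^i$. Moreover $V^1$ commutes with $U^2$: a map $\lambda$
and a map $\rho$ for the same MHA commute by Lemma A.1(2), and for different
MHAs they act on disjoint tensor factors. Therefore
\[
\Sigma U^1U^2=\Sigma V^1U^2=\Sigma U^2V^1=\Sigma V^2V^1 .
\]
This is \eqref{covariance}, and Lemma \ref{cov} gives both assertions.
\end{proof}

\begin{proposition}\label{mha}
The pair $(\D,\Delta_\D)$ is an MHA. Its counit is $\eps_A\ot\eps_B$, and its
antipode is given by $S_\D(ab)=S_B(b)S_A(a)\in\M(\D)$.
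\end{proposition}

\begin{proof}
For $x,y\in\D$ we have
\begin{align*}
\Delta_\D(ab)(1\ot x)&=\Delta_A(a)(b_{(1)}\ot b_{(2)}x)
=a_{(1)}b_{(1)}\ot a_{(2)}b_{(2)}x,\\
(y\ot1)\Delta_\D(ab)&=(ya_{(1)}\ot a_{(2)})\Delta_B(b)
=ya_{(1)}b_{(1)}\ot a_{(2)}b_{(2)} .
\end{align*}
In other words,
\begin{equation}\label{TD}
T_1^\D=\rho^A\rho^B\ \text{ on }A\ot B\ot\D,\qquad
T_2^\D=\lambda^B\lambda^A\ \text{ on }\D\ot A\ot B .
\end{equation}
These maps are bijective by Lemma A.1(1). On $\D\ot A\ot B\ot\D$ each
$\lambda$ commutes with each $\rho$, as in the previous proof. This gives
\eqref{coass}.

By \eqref{TD}, $(\eps_A\ot\eps_B\ot\id)T_1^\D$ is the product of $\D$. As
$T_1^\D$ is surjective, this identifies the counit. Finally, by
\eqref{antipode},
\[
S_\D(ab)\,x=(\eps_A\ot\eps_B\ot\id)(\rho^B)^{-1}(\rho^A)^{-1}(a\ot b\ot x)
=S_B(b)S_A(a)\,x .\qedhere
\]
\end{proof}

\begin{corollary}\label{regD}
Each of the following properties holds for $\D$ if and only if it holds for
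both $A$ and $B$: the antipode is injective; the antipode maps the algebra
into itself; the MHA is regular.
\end{corollary}

\begin{proof}
The multiplication map $j:\M(B)\ot\M(A)\to\M(\D)$ is injective. Indeed, if
$\sum n_im_i=0$, then $T(\sum bn_i\ot m_ia)=\sum bn_im_ia=0$ for all $a\in A$
and $b\in B$. Hence $\sum bn_i\ot m_ia=0$ for all $a,b$, and so
$\sum n_i\ot m_i=0$. Moreover $j(B\ot A)=\D$ and $S_\D=j(S_B\ot S_A)\tau$.
This settles injectivity. The spaces $S_A(A)$ and $S_B(B)$ are non-zero, so
$S_B(B)\ot S_A(A)$ is contained in $B\ot A$, or equal to it, exactly when this
holds in each factor. Now use Lemma \ref{T34}.
\end{proof}

\begin{proposition}\label{int}
The left integrals on $\D$ are exactly the functionals
$\varphi_A\ot\varphi_B$, where $\varphi_A$ and $\varphi_B$ are left integrals
on $A$ and $B$.
\end{proposition}

\begin{proof}
A left invariant $\varphi$ satisfies $(\id\ot\varphi)\lambda=\id\ot\varphi$
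for every unital right module. By \eqref{TD}, $\varphi_A\ot\varphi_B$ is
therefore a left integral.

Conversely, let $\Phi$ be a left integral on $\D$. By Theorem \ref{reg} the
double is regular, and by Corollary \ref{regD} so are $A$ and $B$. We may thus
write $(c\ot1)\Delta_A(a)=\sum c_i\ot a_i$ in $A\ot A$ and
$\Delta_B(b)(h\ot1)=\sum h_j\ot b_j$ in $B\ot B$. For all $y\in\D$,
\[
y\sum_{i,j}\Phi(a_ib_j)\,c_ih_j
=\big((\id\ot\Phi)T_2^\D(yc\ot ab)\big)h=\Phi(ab)\,ych .
\]
Hence $\sum\Phi(a_ib_j)\,c_i\ot h_j=\Phi(ab)\,c\ot h$ in $A\ot B$. Take
$\eps(h)=1$ and apply $\id\ot\eps$. This shows that $\Phi(\,\cdot\,b)$ is left
invariant on $A$ for every $b$. Take $\eps(c)=1$ and apply $\eps\ot\id$. This
gives $\sum\Phi(ab_j)h_j=\Phi(ab)h$. After multiplying on the left by $h'\in B$
and cancelling $h$, it shows that $\Phi(a\,\cdot\,)$ is left invariant on $B$.

As $\Phi\ne0$, there is a left integral $\varphi_A$ on $A$. By Proposition
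\ref{known}(4), $\Phi(ab)=\varphi_A(a)\varphi_B(b)$ for some functional
$\varphi_B$, which is non-zero and left invariant by the above.
\end{proof}

\begin{proposition}\label{inv}
For a skew $*$-pairing, the formula $(ab)^*=b^*a^*$ makes $\D$ a multiplier
Hopf $*$-algebra.
\end{proposition}

\begin{proof}
The antilinear map in question is $\Theta J$. By Lemma \ref{star} it is
involutive, and $\Theta J\Theta=J$, which means $(ba)^*=a^*b^*$. Extend it to
$\tilde\D$ by the same formula. If $ba'=\sum a_ib_i$, then
\[
(aba'b')^*=\sum_ib'^*b_i^*a_i^*a^*=b'^*(ba')^*a^*=(a'b')^*(ab)^* .
\]
So $\tilde\D$ is a $*$-algebra with $*$-subalgebras $A$, $B$ and $\D$. By
Proposition \ref{hom},
$\Delta_\D(b^*a^*)=\Delta_B(b^*)\Delta_A(a^*)=\Delta_\D(ab)^*$.
\end{proof}

For non-degenerate pairings, the passage of positivity from the factors to the
double is due to Delvaux and Van Daele \cite{DeVD}. The diagonalization in
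Proposition \ref{known}(5) lets us prove both directions together.

\begin{proposition}\label{pos}
For a skew $*$-pairing, $\D$ has a positive left integral if and only if $A$
and $B$ have positive left integrals $\varphi_A$ and $\varphi_B$. In that case
$\varphi_A\ot\varphi_B$ is positive.
\end{proposition}

\begin{proof}
Let $\Phi=\varphi_A\ot\varphi_B$ be any left integral on $\D$. Let
$\delta\in\M(B)$ be as in Proposition \ref{known}(4), and define a bijection
of $A$ by $\theta(a)=\delta\la a$. From \eqref{RL} we get
$(\id\ot\varphi_B)L=\id\ot\varphi_B$ and
$(\id\ot\varphi_B)R=\theta\ot\varphi_B$. Hence
\begin{equation}\label{E}
(\id\ot\varphi_B)\Theta=\theta\ot\varphi_B ,
\end{equation}
and consequently
\begin{equation}\label{form}
\Phi\big((ab)(a'b')^*\big)
=\varphi_A\big(a\,\theta(a'^*)\big)\,\varphi_B(bb'^*).
\end{equation}
By \eqref{E} and the second identity in \eqref{thetam}, $\theta$ is
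multiplicative. On any finite subset of $A$ it agrees with $b\la\cdot\,$ for
some $b\in B$. So \eqref{colinear} shows that $\varphi_A\theta$ is left
invariant, and $\varphi_A\theta=\kappa\varphi_A$ for a scalar $\kappa$.

Suppose that $\varphi_B$ is positive. Since $A=B\la A$, Proposition
\ref{known}(5) gives $A=\bigoplus_{t>0}A_t$, where $\theta$ acts on $A_t$ as
multiplication by $t$. As $\varphi_B$ is hermitian, \eqref{E} and Lemma
\ref{star} give $\theta(a)^*=\theta^{-1}(a^*)$. Thus $A_t^*=A_{1/t}$, and
\begin{equation}\label{orth}
\kappa\,\varphi_A(aa'^*)=\frac st\,\varphi_A(aa'^*)
\qquad(a\in A_s,\ a'\in A_t).
\end{equation}
Suppose in addition that
\begin{equation}\label{eig}
\varphi_A(aa^*)>0\qquad\text{for all $t$ and all non-zero }a\in A_t .
\end{equation}
Taking $a=a'$ in \eqref{orth} gives $\kappa=1$. Then \eqref{orth} shows that
the spaces $A_t$ are mutually orthogonal for the form $\varphi_A(aa'^*)$. So
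$\varphi_A$ is positive. The form $\varphi_A(a\,\theta(a'^*))$ is positive
too, since on $A_t$ it is $t^{-1}$ times the previous one. By \eqref{form},
$\Phi(xx'^*)$ is a tensor product of two positive forms, so $\Phi$ is
positive.

It remains to see that both suppositions hold in either direction of the
statement. If $\varphi_A$ and $\varphi_B$ are positive, this is clear.
Conversely, let $\Phi$ be a positive left integral. It has the form
$\varphi_A\ot\varphi_B$ by Proposition \ref{int}, and \eqref{form} gives
$\varphi_A(a\,\theta(a^*))\,\varphi_B(bb^*)>0$ for all non-zero $a$ and $b$.
Rescale $\varphi_A$ and $\varphi_B$ by reciprocal factors so that
$\varphi_A(a_0\theta(a_0^*))=1$ for one $a_0$. Then $\varphi_B$ is positive,
and $\varphi_A(a\,\theta(a^*))>0$ for all $a\ne0$. For $a\in A_t$ this is
\eqref{eig}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
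Let $A$ and $B$ be multiplier Hopf algebras over a field, not necessarily
regular, and let $\pr\cdot\cdot$ be a skew pairing in the sense of Definition
\ref{skew}, not necessarily non-degenerate.
\begin{enumerate}
\item The quantum double $(\D,\Delta_\D)$ is a multiplier Hopf algebra, with
counit $\eps_A\ot\eps_B$ and antipode $ab\mapsto S_B(b)S_A(a)$.
\item $\D$ is regular if and only if $A$ and $B$ are regular.
\item $\D$ has a left integral if and only if $A$ and $B$ have left integrals
$\varphi_A$ and $\varphi_B$. In that case $A$, $B$ and $\D$ are regular, and
every left integral on $\D$ is a multiple of $\varphi_A\ot\varphi_B$.
\item For a skew $*$-pairing, $\D$ is a multiplier Hopf $*$-algebra. It has a
positive left integral if and only if $A$ and $B$ do, and the tensor product
of positive left integrals on $A$ and $B$ is positive on $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
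Part (1) is Proposition \ref{mha}, and (2) is contained in Corollary
\ref{regD}. Part (3) follows from Proposition \ref{int}, Theorem \ref{reg} and
Proposition \ref{known}(4). Part (4) consists of Propositions \ref{inv} and
\ref{pos}.
\end{proof}

\begin{remark}
With $B=B_0^{\rm cop}$ as in Remark \ref{compare}, a left integral on $B$ is a
right integral on $B_0$. So Theorem \ref{main} contains
\cite[Theorem 3.16]{DrVD}, with the same structure maps.
\end{remark}

\begin{remark}
Here is a double which is neither unital nor regular. Let $A$ be the free Hopf
algebra on the $2\times2$ matrix coalgebra with basis $u_{ij}$. Its antipode
is not bijective \cite{Ta}. Let $\pi:A\to k[z,z^{-1}]$ be the Hopf algebra map
with $\pi(u_{ii})=z^i$ and $\pi(u_{ij})=0$ for $i\ne j$. Let $B$ be the
algebra of finitely supported functions on $\mathbb Z$, with minimal
idempotents $e_n$. Define $\pr a{e_n}$ as the coefficient of $z^n$ in
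$\pi(a)$. This is a skew pairing, and $e_nu_{ij}=u_{ij}e_{n+i-j}$ in $\D$. By
Theorem \ref{main}, $\D$ is an MHA which is not regular and has no integral.
\end{remark}

\begin{remark}
We do not know whether $S(A)\subseteq A$ holds for every MHA without an
integral. This inclusion has not been assumed anywhere above.
\end{remark}

\section*{Appendix}

The Sweedler notation of \cite{DrVD} allows a leg of a coproduct to be covered
from either side. Without regularity, the last leg must be covered from the
right and the first leg from the left. We record the rules for coverings by
module elements.

Let $H$ be an MHA, $X$ a unital left $H$-module and $Y$ a unital right
$H$-module. By Proposition \ref{known}(1), any finite subset of such a module
is fixed by an element of $H$, and the action extends to $\M(H)$. Let
$h\in H$, $x\in X$ and $y\in Y$, and choose $e,f\in H$ with $ex=x$ and $yf=y$.
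Write $T_1(h\ot e)=\sum h_i\ot e_i$ and $T_2(f\ot h)=\sum f_j\ot h_j'$, and
put
\[
\rho(h\ot x)=h_{(1)}\ot h_{(2)}x:=\sum_ih_i\ot e_ix,\qquad
\lambda(y\ot h)=yh_{(1)}\ot h_{(2)}:=\sum_jyf_j\ot h_j' .
\]
For $c\in H$ we have
\begin{equation}
\begin{aligned}
(c\ot1)\rho(h\ot x)&=(\id\ot(\cdot)x)\,T_2(c\ot h),\\
\lambda(y\ot h)(1\ot c)&=(y(\cdot)\ot\id)\,T_1(h\ot c).
\end{aligned}\tag{A.1}
\end{equation}
So $\rho$ and $\lambda$ do not depend on $e$ and $f$. They are linear and
commute with module maps. We use the same symbols when the two tensor factors
concerned stand in another order or inside a longer tensor product.

\begin{lemmaA}\
\begin{enumerate}
\item The maps $\rho$ and $\lambda$ are bijective, and
\begin{equation}
\begin{aligned}
(c\ot1)\rho^{-1}(h\ot x)&=(\id\ot S(\cdot)x)\,T_2(c\ot h),\\
\lambda^{-1}(y\ot h)(1\ot c)&=(yS(\cdot)\ot\id)\,T_1(h\ot c).
\end{aligned}\tag{A.2}
\end{equation}
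\item If $Z$ is a unital $H$-bimodule, then $\rho$ and $\lambda$ commute on
$H\ot Z$. In particular they commute on $Y\ot H\ot X$.
\item $\rho(hh'\ot x)=h_{(1)}h'_{(1)}\ot h_{(2)}(h'_{(2)}x)$ and
$\lambda(y\ot hh')=(yh_{(1)})h'_{(1)}\ot h_{(2)}h'_{(2)}$.
\item Let $H$ act on tensor products of unital modules through $\Delta$. Then
$\rho_{X\ot X'}=\rho_X\rho_{X'}$ on $H\ot X\ot X'$, and
$\lambda_{Y\ot Y'}=\lambda_{Y'}\lambda_Y$ on $Y\ot Y'\ot H$.
\end{enumerate}
\end{lemmaA}

\begin{proof}
Passing to $H^{\rm op,cop}$ interchanges $\rho$ and $\lambda$, so in (1), (3)
and (4) it suffices to treat one of them.

(1) Define $\lambda'$ like $\lambda$, with $T_2^{-1}$ in place of $T_2$. By
\eqref{T2inv} it satisfies the second formula of (A.2), so it is well defined.
The action $\nu:Y\ot H\to Y$ is surjective, and (A.1) and (A.2) give
\[
\lambda(\nu\ot\id)=(\nu\ot\id)(\id\ot T_2),\qquad
\lambda'(\nu\ot\id)=(\nu\ot\id)(\id\ot T_2^{-1}).
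\]
Hence $\lambda'=\lambda^{-1}$.

(2) Let $ez=z=zf$. The two composites, evaluated at $h\ot z$, are obtained by
evaluating the two sides of \eqref{coass} at $f\ot h\ot e$ and then applying
$c\ot h'\ot c'\mapsto h'\ot c'zc$.

(3) Write $T_2(c\ot h)=\sum c_i\ot h_i$, so that
$T_2(c\ot hh')=\sum(1\ot h_i)T_2(c_i\ot h')$. By (A.1), both sides of the
first formula become $\sum(c_i\ot h_i)\rho(h'\ot x)$ after multiplication by
$c\ot1$.

(4) For $X=X'=H$, both maps send $h\ot s\ot t$ to
$\Delta^{(2)}(h)(1\ot s\ot t)$. The general case follows by applying the
module maps $s\mapsto sx$ and $t\mapsto tx'$.
\end{proof}

\end{document}
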